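\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MH}{\mathcal{M}_H}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\git}{/\mkern-6mu/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Conformal limits on singular Lagrangians\\ by an equivariant contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
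\maketitle

\begin{abstract}
Kwong constructed a Lagrangian locus $S$ in the upward flow through a polystable
$\C^*$-fixed Higgs bundle $(\dbar_0,\Phi_0)$, and proved that $S$ has stable points and
that these have conformal limits, provided $\Phi_0=0$ or the automorphism group is
abelian. We give short proofs of these results. The conformal limit is obtained from one
equivariant contraction, without determining how the harmonic metrics degenerate. The
existence of stable points turns out to need no hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\MH$ be the moduli space of semistable $\mathrm{SL}(r,\C)$-Higgs bundles on a compact
Riemann surface of genus at least two. The nonabelian Hodge correspondence identifies it
with a moduli space of flat connections. Scaling the Higgs field by $t\in\C^*$ defines an
action on $\MH$ for which every orbit has a limit as $t\to0$. The points with a given limit
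$[(\dbar_0,\Phi_0)]$ form the \emph{upward flow} through that fixed point
(see \cite{Sim10}). If $(\dbar_0,\Phi_0)$ is stable, the upward flow is a complex
Lagrangian, which Collier and Wentworth \cite{CW19} parametrized by a vector space
$\HH^1_+$ of harmonic forms.

Kwong \cite{Kwo25} studied fixed points with a polystable representative
$(\dbar_0,\Phi_0)$, whose automorphism group $G$ may have positive dimension, under either
of the following hypotheses.

\begin{assumption}\label{as1} The Higgs field $\Phi_0$ vanishes. \end{assumption}
\begin{assumption}\label{as2} The group $G$ is abelian. \end{assumption}

We reprove both main theorems of \cite{Kwo25}. The first concerns the \emph{central locus}
$S$ of the upward flow. Its last assertion was proved there under Assumption \ref{as1} or
\ref{as2}, and we need neither.

\begin{theorem}\label{thmL}
There is an injective holomorphic map $L$ from the affine quotient $\HH^1_+\git G$ to
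$\MH$, whose image $S$ lies in the upward flow through $[(\dbar_0,\Phi_0)]$. Over the
stable locus, $L$ is a Lagrangian immersion. The locus $S$ contains a stable Higgs bundle.
\end{theorem}

\begin{corollary}
Every upward flow in $\MH$ meets the stable locus.
\end{corollary}

For the second theorem, take a stable Higgs bundle $(\dbar_E,\Phi)$, and for $R>0$ denote
by $h_R$ the harmonic metric of $(\dbar_E,R\Phi)$. Given $\hbar\in\C^*$, the
\emph{conformal limit} is the limit as $R\to0$ of the flat connections
\begin{equation}\label{family}
\dbar_E+\partial_E^{h_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{h_R}}.
\end{equation}
It was introduced by Gaiotto \cite{Gai14}. Its existence was established on the Hitchin
section in \cite{DFK21}, and on upward flows through stable points in \cite{CW19}. There
are versions for parabolic Higgs bundles \cite{CFW24} and quiver varieties \cite{CD26}.

\begin{theorem}\label{thmCL}
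Under Assumption \ref{as1} or \ref{as2}, every stable Higgs bundle whose class lies in $S$
has a conformal limit, for every $\hbar\in\C^*$. The convergence is in $C^\infty$.
\end{theorem}

The difficulty is that $h_R$ can degenerate along the noncompact group $G$. For abelian
$G$, the proof in \cite{Kwo25} computes this degeneration by an iteration over faces of
weight polytopes, and then constructs $h_R$ with a separate implicit function argument for
each rate. We never compute it. By continuity of the nonabelian Hodge correspondence, $h_R$
is a small correction of a fixed metric after applying \emph{some}
$\gamma_R\in G\times\C^*$. The correction is the fixed point of a contraction. Once the
adjoint of the deformation is treated as an independent variable, this contraction is
equivariant under all of $G\times\C^*$. Its fixed point can therefore be carried back by
$\gamma_R^{-1}$, however large that is. It remains to see that a single one-form $w_R$
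tends to zero. This is the only place where the assumptions are used.

Several ingredients are borrowed. The slice and its recursive parametrization come from
\cite{CW19}. The grading at a polystable point, and the cyclic Higgs field that we modify
in Section \ref{secstable}, come from \cite{Kwo25}. Lemma \ref{rigid} is a familiar kind of
statement in Kuranishi theory (compare \cite{BS20,Fan22}), and Lemma \ref{sub} starts with
a filtration argument as in \cite{Sim10}. Letting an operator and its adjoint vary
independently is usual in the twistor picture \cite{Sim97}. The convexity in
Section \ref{secopen} is that of Kempf and Ness \cite{KN79}, which \cite{Kwo25} also uses.
No result of \cite{Kwo25} is assumed, and we do not need the local model of \cite{Fan22} on
which that paper relies.

Section \ref{secprelim} fixes notation and lists the results we quote.
Theorem \ref{thmL} is proved in Section \ref{seccentral}, and Theorem \ref{thmCL} in
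Section \ref{secCL}. The latter section needs only the definition of $S$ from the former.

\section{Hodge theory at a polystable fixed point}\label{secprelim}

\subsection{The moduli space}

The surface $X$ has genus $g_X\ge2$, canonical bundle $K_X$ and K\"ahler form $\omega$. The
smooth bundle $E$ has rank $r$ and trivialized determinant. We write $\Omega^j$ and
$\Omega^{p,q}$ for forms with values in $\End E$, and all brackets are graded. A Higgs
bundle is identified with the operator $\dbar_E+\Phi$, on which gauge transformations act
by conjugation. Constant scalars act trivially, so we allow any constant determinant.

A metric $h$ is \emph{harmonic} if $[\dbar_E+\Phi,\partial_E^h+\Phi^{*_h}]=0$. Such a metric
exists exactly for polystable Higgs bundles, and for stable ones it is unique up to a
constant \cite{Hit87,Sim88}. Holomorphic families of semistable Higgs bundles induce
holomorphic maps to $\MH$ \cite{Sim94}. The stable locus is smooth of dimension
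$2(r^2-1)(g_X-1)$. Its tangent space is the first cohomology of $\dbar_E+\Phi$ on traceless
forms, with symplectic form $\int_X\tr(x\wedge y)$. We use continuity of the nonabelian
Hodge correspondence in the following form.

\begin{theorem}[{\cite[Theorems 1.1, 1.3, 1.4]{Wil08}}]\label{wilkin}
Fix a metric $h$. In the $C^\infty$ topology, the space of semistable Higgs bundles retracts
continuously onto the subspace for which $h$ is harmonic. The retraction sends each
polystable Higgs bundle to a gauge equivalent one.
\end{theorem}

We also use standard facts about a representation $V$ of a reductive group $G$
\cite{Lun73,Sno82}. The points of $V\git G$ are the closed orbits, and invariant
holomorphic maps descend to $V\git G$. At a closed orbit $Gx$ whose stabilizer acts
trivially on $V$, the quotient is smooth with tangent space $V/\Lie(G)x$.

\subsection{The grading and the Green operator}

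Let $D''=\dbar_0+\Phi_0$ be polystable and represent a fixed point, with stable summands
$E^1,\dots,E^k$. Scaling permutes their finitely many isomorphism classes, and does so
trivially because $\C^*$ is divisible. By \cite[Lemma 4.1]{Sim92}, each $E^i$ is therefore a
system of Hodge bundles:
\[
E^i=E^i_1\oplus\dots\oplus E^i_{\ell_i},\qquad \Phi_0E^i_m\subset E^i_{m+1}\otimes K_X .
\]
The pieces are nonzero, holomorphic, and orthogonal for the harmonic metric. Give
isomorphic summands the same grading, let $h$ be the direct sum of the harmonic metrics,
and put $E_m=\bigoplus_iE^i_m$. Unmarked adjoints refer to $h$. Set
$D'=\partial_0^h+\Phi_0^*$.

The K\"ahler identities $(D'')^*=-i[\Lambda,D']$ and $(D')^*=i[\Lambda,D'']$ hold
\cite{Sim92}. Hence $\|D'\sigma\|_{L^2}=\|D''\sigma\|_{L^2}$ for $\sigma\in\Omega^0$, and
$D'$, $D''$ have the same kernel $A\subset\Omega^0$. By Schur's lemma, $A$ is a product of
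matrix algebras and preserves every $E_m$. It is closed under adjoints, and
$G=\{g\in A:\det g=1\}$. The $L^2$-projection $P:\Omega^0\to A$ commutes with adjoints and
with left and right multiplication by $A$. The operator $D''D'=-D'D''$ maps $A^\perp$
isomorphically onto $(A\omega)^\perp\subset\Omega^2$, and the latter space contains
$D'\Omega^1$. Let $\Gamma:\Omega^2\to A^\perp$ be the inverse of $D''D'$, extended by zero
on $A\omega$.

Let $\delta_t$ be multiplication by $t^{-m}$ on $E_m$. An element
$\gamma=(g,t)\in G\times\C^*$ acts on forms by the algebra automorphism
\[
\gamma\psi=t^p\,(g\delta_t)\,\psi\,(g\delta_t)^{-1},\qquad\psi\in\Omega^{p,q}.
\]
We abbreviate $(1,t)$ to $\rho_t$, and say that $\psi$ has \emph{weight} $j$ if
$\rho_t\psi=t^j\psi$. Thus a $(p,q)$-form in $\Hom(E_m,E_{m'})$ has weight $p+m-m'$. In
particular $A$ has weight $0$ and $A\omega$ has weight $1$. The action preserves these two
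spaces and their orthogonal complements. Conjugation by $g\delta_t$ fixes $\dbar_0$ and
$\partial_0^h$, and multiplies $\Phi_0$ by $t^{-1}$ and $\Phi_0^*$ by $t$. It follows that
\begin{equation}\label{equiv}
D''\gamma=\gamma D'',\qquad D'\gamma=t^{-1}\gamma D',\qquad
\gamma\Gamma=\Gamma\,t^{-1}\gamma .
\end{equation}
For $v=\beta+\varphi\in\Omega^{0,1}\oplus\Omega^{1,0}$, write $\dbar_v=\dbar_0+\beta$,
$\Phi_v=\Phi_0+\varphi$ and $v^\dagger=\varphi^*-\beta^*$. Then
$\partial_v^h+\Phi_v^*=D'+v^\dagger$, and
\begin{equation}\label{scale}
(g\delta_t)\,(\dbar_v+t\Phi_v)\,(g\delta_t)^{-1}=D''+\gamma v .
\end{equation}

\subsection{Rigidity of the slice}

\begin{lemma}\label{rigid}
Let $v,v'\in\Omega^1$ be $D'$-closed. Assume that both are sufficiently small in $C^0$, or
that both have only positive weights. If $\sigma\in\Omega^0$ satisfies
$D'(D''\sigma+v'\sigma-\sigma v)=0$, then $\sigma\in A$. In particular, any gauge
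transformation from $D''+v$ to $D''+v'$ is a scalar multiple of an element of $G$.
\end{lemma}

\begin{proof}
Applying $\rho_t$ with $t$ small reduces the second case to the first. The hypothesis says
$D'D''\sigma=v'\wedge D'\sigma+D'\sigma\wedge v$. Pair this with $\sigma-P\sigma$ and use
the K\"ahler identities and the Poincar\'e inequality
$\|\sigma-P\sigma\|_{L^2}\le C\|D'\sigma\|_{L^2}$. We get
\[
\|D'\sigma\|_{L^2}^2\le C'\big(\|v\|_{C^0}+\|v'\|_{C^0}\big)\|D'\sigma\|_{L^2}^2,
\]
so $D'\sigma=0$. A gauge transformation as in the statement satisfies
$D''\sigma+v'\sigma-\sigma v=0$.
\end{proof}

\section{The central locus}\label{seccentral}

Let $S_+$ be the set of traceless $u\in\Omega^1$ that have only positive weights and
satisfy
\[
D'u=0,\qquad D''u+u\wedge u=0 .
\]
The second equation says that $D''+u$ is a Higgs bundle. The \emph{central locus} is
$S=\{[D''+u]:u\in S_+\}$, as in \cite{Kwo25}; semistability is checked in Lemma \ref{sub}.
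Let $\HH^1$ be the space of traceless one-forms killed by $D'$ and $D''$, and let $\HH^1_+$
be its part of positive weight.

\subsection{The affine model}

\begin{lemma}\label{model}
Harmonic projection is a $G\times\C^*$-equivariant bijection $S_+\to\HH^1_+$ with
polynomial inverse. Moreover $\dim\HH^1_+-\dim G=\frac12\dim\MH$.
\end{lemma}

\begin{proof}
A traceless $D'$-closed form $u$ with positive weights is uniquely $x+D'f$ with
$x\in\HH^1_+$ and $f\in A^\perp$. The form $u\wedge u$ has weights at least $2$, so it is
orthogonal to $A\omega$. The equation $D''u+u\wedge u=0$ is thus equivalent to
$u=x-D'\Gamma(u\wedge u)$. Since $D'\Gamma$ preserves weights, this determines the finitely
many weight components $u_j$ recursively, as polynomials in $x$.

The antilinear map $x\mapsto x^\dagger$ preserves $\HH^1$ and exchanges the weights $j$ and
$1-j$, so $\dim\HH^1=2\dim\HH^1_+$. Riemann--Roch gives $\dim\HH^1=2\dim G+\dim\MH$.
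\end{proof}

Call an orthogonal projection $p\in A$ \emph{$u$-invariant} if $(1-p)up=0$.

\begin{lemma}\label{sub}
For $u\in S_+$, the Higgs bundle $D''+u$ is semistable. Its Higgs subbundles of degree zero
are exactly the images of the $u$-invariant projections.
\end{lemma}

\begin{proof}
Since $u$ has positive weights, the subbundles $E_{\le m}$ are $\dbar_u$-holomorphic and
$\Phi_uE_{\le m}\subset E_{\le m+1}\otimes K_X$, with associated graded $D''$. A Higgs
subbundle $F$ of $D''+u$ therefore gives a Higgs subsheaf $\gr F$ of $D''$ of the same rank
and degree. Hence $\deg F\le0$.

Suppose $\deg F=0$. As $D''$ is polystable, $\gr F=pE$ for an orthogonal projection
$p\in A$. Then $p:F\to pE$ is a filtered map inducing an isomorphism of the associated
graded bundles. So $F$ is the graph of some $\tau=(1-p)\tau p$ with only positive weights.
Invariance of this graph under $D''+u$ reads
\[
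D''\tau+(1-p-\tau)\,u\,(p+\tau)=0 .
\]
If $\tau\ne0$, let $\tau_j$ be its nonzero component of lowest weight. In weight $j$ the
equation is $D''\tau_j+(1-p)u_jp=0$. Applying $D'$ gives $D'D''\tau_j=0$, so $\tau_j\in A$.
This is impossible because $A$ has weight $0$. Thus $\tau=0$ and $(1-p)up=0$. The converse
is clear.
\end{proof}

By Lemmas \ref{model} and \ref{sub}, $u\mapsto[D''+u]$ induces a holomorphic map
$L:\HH^1_+\git G\cong S_+\git G\to\MH$ with image $S$. By \eqref{scale} we have
$t\cdot[D''+u]=[D''+\rho_tu]\to[D'']$ as $t\to0$, so $S$ lies in the upward flow.

\begin{proposition}\label{lagr}
The map $L$ is injective, and is a Lagrangian immersion over the stable locus.
\end{proposition}

\begin{proof}
By Lemma \ref{sub}, a Jordan--H\"older filtration of $D''+u$ is given by $u$-invariant
projections $0=p_0<\dots<p_N=1$. Conjugating $u$ by $\sum_jt^{-j}(p_j-p_{j-1})$ and letting
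$t\to0$ yields the associated graded Higgs bundle. So $D''+u$ is polystable if $Gu$ is
closed. Two closed orbits with the same image in $\MH$ thus give isomorphic Higgs bundles,
and they coincide by Lemma \ref{rigid}.

Let $D''+u$ be stable. Every point of $\overline{Gu}$ has the same class in $\MH$, so it
gives an isomorphic Higgs bundle and lies in $Gu$ by Lemma \ref{rigid}. The stabilizer of
$u$ consists of scalars. Hence $S_+\git G$ is smooth at $[u]$, with tangent space
$T_uS_+/[\Lie G,u]$, whose dimension is $\frac12\dim\MH$. If $y\in T_uS_+$ maps to zero in
$T\MH$, then $y=D''\xi+[u,\xi]$ with $\xi$ traceless. Since $D'y=0$, Lemma \ref{rigid}
gives $\xi\in\Lie G$. So $L$ is an immersion at $[u]$. Finally, for $x,y\in T_uS_+$ the
two-form $x\wedge y$ has weights at least $2$. It strictly lowers the index $m$, so its
trace vanishes.
\end{proof}

\subsection{A stable point}\label{secstable}

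The next proposition completes the proof of Theorem \ref{thmL}.

\begin{proposition}
There is $u\in S_+$ such that $D''+u$ is stable.
\end{proposition}

\begin{proof}
If $k=1$, take $u=0$. Otherwise choose nonzero $L^2$-orthogonal forms
$\theta,\theta'\in H^0(K_X)$, and a traceless $\zeta\in A$ acting on the $E^i$ by distinct
real scalars. For $i\in\Z/k$ choose a nonzero holomorphic
$\varphi_i:E^i\to E^{i+1}\otimes K_X$ as follows.
\begin{itemize}
\item If the Higgs bundles $E^i$ and $E^{i+1}$ are isomorphic, take $\theta'$ times an
isomorphism.
\item If not, take a section of $\Hom(E^i_{\ell_i},E^{i+1}_1)\otimes K_X$. One exists by
Riemann--Roch, since stability gives $\deg E^i_{\ell_i}\le0\le\deg E^{i+1}_1$.
\end{itemize}
Put $u=\theta\zeta+\sum_i\varphi_i$. Each term is a traceless holomorphic $(1,0)$-form of
positive weight. Its bracket with $\Phi_0^*$ vanishes, either because $A$ commutes with
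$\Phi_0^*$ or because $\Phi_0^*$ lowers the index $m$. So $u\in S_+$.

Let $p$ be $u$-invariant. Each $\varphi_i$ is orthogonal to $\theta A$, and multiplication
by $A$ on either side preserves $\theta A$ and its orthogonal complement. Hence
$(1-p)\zeta p=0$ and $(1-p)(\sum\varphi_i)p=0$. The first equation makes $p$ commute with
the hermitian element $\zeta$, so $p$ is $0$ or $1$ on each $E^i$. By the second, $p=1$ on
$E^i$ forces $p=1$ on $E^{i+1}$. Thus $p$ is $0$ or $1$, and Lemma \ref{sub} gives
stability.
\end{proof}

\section{Conformal limits}\label{secCL}

A stable Higgs bundle with class in $S$ is gauge equivalent to $D''+u$ for some $u\in S_+$.
Fix such a $u$, let $h_R$ be the harmonic metric of $(\dbar_u,R\Phi_u)$, and define
$\alpha_R\in\Omega^1$ by
\[
\partial_u^{h_R}+R^2\Phi_u^{*_{h_R}}=D'+\alpha_R .
\]
Theorem \ref{thmCL} follows from a more precise statement.

\begin{theorem}\label{precise}
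Under Assumption \ref{as1} or \ref{as2}, $\alpha_R\to0$ in $C^\infty$ as $R\to0$. Hence the
connections \eqref{family} for $(\dbar_u,\Phi_u)$ converge to
$\dbar_u+\partial_0^h+\hbar^{-1}\Phi_u+\hbar\Phi_0^*$.
\end{theorem}

Fix an arbitrary $n\ge2$. Unmarked norms and limits are taken in the Sobolev space
$L^2_{n+1-j}$ for $j$-forms. It suffices to prove $\alpha_R\to0$ in this sense.

\subsection{Reduction to a single one-form}

For $w\in\Omega^1$ and $f\in\Omega^0$ with $1+f$ invertible, put
\[
\alpha(f,w)=(1+f)^{-1}\big(D'f+w(1+f)\big),
\]
so that $(1+f)^{-1}(D'+w)(1+f)=D'+\alpha(f,w)$. By \eqref{equiv},
\begin{equation}\label{alphaeq}
\alpha(\gamma f,\,t^{-1}\gamma w)=t^{-1}\gamma\,\alpha(f,w),\qquad\gamma=(g,t).
\end{equation}
For a metric $h'=h((1+f)\,\cdot,\cdot)$ we have
$\partial_v^{h'}+\Phi_v^{*_{h'}}=D'+\alpha(f,v^\dagger)$. So if $D'v=0$, then $h'$ is
harmonic for the Higgs bundle $D''+v$ exactly when
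\begin{equation}\label{hitchin}
D''\alpha(f,w)+[v,\alpha(f,w)]=0
\end{equation}
holds with $w=v^\dagger$.

\begin{lemma}\label{near}
For small $R$ there are $\gamma_R=(g_R,R)\in G\times\C^*$ and hermitian $f_R\in A^\perp$
such that $v_R:=\gamma_Ru\to0$, $f_R\to0$, and $h((1+f_R)\,\cdot,\cdot)$ is harmonic for
$D''+v_R$.
\end{lemma}

\begin{proof}
The stable Higgs bundles $D''+\rho_Ru$ tend to $D''$. By Theorem \ref{wilkin} they are
gauge equivalent to Higgs bundles $D''+b_R$ with harmonic metric $h$ and $b_R\to0$.
Consider the map
\[
A^\perp\times\Omega^1\to(A\omega)^\perp,\qquad
(s,b)\mapsto D'\big(e^{-s}D''(e^s)+e^{-s}be^s\big).
\]
Its derivative in $s$ at the origin is the isomorphism $D'D''$. The implicit function
theorem gives $s_R\to0$, smooth by elliptic regularity, such that
$e^{-s_R}(D''+b_R)e^{s_R}=D''+v_R$ with $D'v_R=0$ and $v_R\to0$. By Lemma \ref{rigid},
$v_R$ is $G$-conjugate to $\rho_Ru$. The metric $h(H_R\,\cdot,\cdot)$, where
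$H_R=(e^{s_R})^*e^{s_R}\to1$, is harmonic for $D''+v_R$.

Finally let $c_R=(PH_R)^{1/2}\in A$, which tends to $1$. Replace $v_R$ by
$c_Rv_Rc_R^{-1}$ and $H_R$ by $c_R^{-1}H_Rc_R^{-1}$. Then $PH_R=1$, and we take
$f_R=H_R-1$.
\end{proof}

The next lemma is the key step. It assumes no bound on $\gamma$ and no relation between $v$
and $w$.

\begin{lemma}\label{contract}
There are $\epsilon,C>0$ with the following property. Let $v,w\in\Omega^1$ and
$f\in A^\perp$ have norms at most $\epsilon$ and satisfy \eqref{hitchin}. Let
$\gamma=(g,t)$ be such that $v'=\gamma v$ and $w'=t^{-1}\gamma w$ also have norms at most
$\epsilon$. Then $\|\gamma f\|\le C\|w'\|$.
\end{lemma}

\begin{proof}
For small $f$ in the completion of $A^\perp$, define
\[
T_{v,w}(f)=f-\Gamma\big(D''\alpha(f,w)+[v,\alpha(f,w)]\big).
\]
This is smooth in $(v,w,f)$. Its derivative in $f$ at the origin is $1-\Gamma D''D'=0$, and
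$T_{v,w}(0)=-\Gamma(D''w+[v,w])$. So there are a closed ball $B$ about $0$, a constant $C$,
and an $\epsilon$ smaller than the radius of $B$, such that for $\|v\|,\|w\|\le\epsilon$
the map $T_{v,w}$ sends $B$ to itself, is $\frac12$-Lipschitz there, and satisfies
$\|T_{v,w}(0)\|\le\frac12C\|w\|$.

The given $f$ is a fixed point in $B$, so $f=\lim_jT_{v,w}^j(0)$. By \eqref{equiv} and
\eqref{alphaeq}, $\gamma\,T_{v,w}^j(0)=T_{v',w'}^j(0)$ for all $j$. Since $\gamma$ is a
continuous linear map, $\gamma f=\lim_jT_{v',w'}^j(0)$. This limit has norm at most
$2\|T_{v',w'}(0)\|\le C\|w'\|$.
\end{proof}

\begin{proposition}\label{reduce}
If $w_R:=R\,\gamma_R^{-1}v_R^\dagger$ tends to $0$, then $\alpha_R\to0$.
\end{proposition}

\begin{proof}
Fix $t_0>0$ with $\|\rho_{t_0}u\|\le\epsilon$. For small $R$, apply Lemma \ref{contract} to
$(v_R,v_R^\dagger,f_R)$ and $\gamma=\rho_{t_0}\gamma_R^{-1}$. Here $v'=\rho_{t_0}u$ and
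$w'=t_0^{-1}\rho_{t_0}w_R\to0$. We conclude that $\gamma_R^{-1}f_R\to0$.

By \eqref{scale}, $g_R\delta_R$ is an isomorphism from $(\dbar_u,R\Phi_u)$ to $D''+v_R$.
By uniqueness of harmonic metrics, it conjugates
\[
\partial_u^{h_R}+R\Phi_u^{*_{h_R}}
=\partial_0^h+\alpha_R^{1,0}+R^{-1}\big(\Phi_0^*+\alpha_R^{0,1}\big)
\]
to $D'+\alpha(f_R,v_R^\dagger)$. The conjugate of the right-hand side is
$D'+R^{-1}\gamma_R\alpha_R$. Hence, by \eqref{alphaeq},
\[
\alpha_R=R\,\gamma_R^{-1}\alpha(f_R,v_R^\dagger)=\alpha(\gamma_R^{-1}f_R,\,w_R)
\longrightarrow0 .\qedhere
\]
\end{proof}

To finish the proof of Theorem \ref{precise}, we check that $w_R\to0$ under each
assumption.

\subsection{Vanishing Higgs field}\label{secopen}

Suppose $\Phi_0=0$. Then $\delta_t$ is scalar, $u=\varphi$ has type $(1,0)$, and
\[
v_R=R\,g_R\varphi g_R^{-1},\qquad w_R=R\,g_R^{-1}v_R^*g_R .
\]
We may assume $\varphi\ne0$, and it suffices to show that $g_R$ stays bounded in $G$.
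Suppose it does not. Absorbing the unitary factor of the polar decomposition of $g_R$, we
may take $g_R=e^{s_R\eta_R}$ with $\eta_R\in A$ traceless, hermitian and of norm one. Along
some sequence $R\to0$ we then have $s_R\to+\infty$ and $\eta_R\to\eta$.

Multiply \eqref{hitchin} by $\eta_R$ and integrate the trace. The first term drops out by
Stokes' theorem. With $H_R=1+f_R$, what remains is
\[
\big\langle[\eta_R,v_R],\,H_Rv_RH_R^{-1}\big\rangle_{L^2}=0 .
\]
Since $H_R\to1$ uniformly, the convex function
$\lambda_R(s)=\log\|e^{s\eta_R}\varphi e^{-s\eta_R}\|_{L^2}^2$ satisfies
\[
\lambda_R'(s_R)=2\,\langle[\eta_R,v_R],v_R\rangle_{L^2}\big/\|v_R\|_{L^2}^2
\longrightarrow0 .
\]
By convexity, $\lim\lambda_R'(s)\le0$ for each fixed $s$. So $e^{s\eta}\varphi e^{-s\eta}$
is bounded as $s\to+\infty$, which forces $\varphi$ to preserve the lowest eigenbundle of
$\eta$. That eigenbundle is a proper holomorphic summand of degree zero. This contradicts
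the stability of $(\dbar_0,\varphi)$.

\subsection{Abelian automorphism group}

Suppose $G$ is abelian. Then the $E^i$ are pairwise non-isomorphic, and $g\in G$ acts on
$E^i$ by a scalar $g_i$. On $(p,q)$-forms with values in $\Hom(E^i_m,E^j_{m'})$, the element
$\gamma=(g,t)$ acts by the character $\chi(\gamma)=t^{p+m-m'}g_j/g_i$. On the adjoints of
such one-forms it acts by $t\,\chi(\gamma)^{-1}$. Decompose $u=\sum_\chi u_\chi$ into
nonzero eigenvectors for distinct characters. Then
\[
v_R=\sum_\chi\chi(\gamma_R)\,u_\chi,\qquad
w_R=\sum_\chi|\chi(\gamma_R)|^2\,u_\chi^\dagger .
\]
The $u_\chi$ are linearly independent and do not depend on $R$. So $v_R\to0$ implies
$\chi(\gamma_R)\to0$ for each $\chi$ that occurs, and hence $w_R\to0$. This completes the
proofs of Theorems \ref{precise} and \ref{thmCL}. \qed

\end{document}
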